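\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.2in]{geometry}
\usepackage[hidelinks]{hyperref}
\DeclareMathOperator{\tr}{tr}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title{Folding tangles, real places, and trace fields of\\ random alternating knots}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study hyperbolic knots which contain the sum of a twist tangle and its mirror image. The equation matching the characters of the two summands has two branches, and we determine which one carries the holonomy. Under an orientation hypothesis, that branch has no real points. For a suitable number of twists, it also has no points over any $p$-adic field with a small residue field. Combining this with a pattern theorem, we conclude that for every $Q$, all but an exponentially small proportion of the prime alternating knots with $N$ crossings have a trace field with no real embedding and no prime ideal of norm at most $Q$. Culler and Dunfield conjectured that in any reasonable random model the trace field has a real embedding with probability one. In the uniform model on prime alternating knots, this probability therefore tends to zero. The same holds for the closed manifolds obtained as $6$-fold cyclic branched covers of these knots.
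\end{abstract}

\tableofcontents

\section{Introduction}

Let $K\subset S^3$ be a hyperbolic knot with exterior $M$. Its \emph{trace field} $k(K)$ is the number field generated by the traces of a lift $\rho_0:\pi_1(M)\to SL_2(\mathbb C)$ of the holonomy. A \emph{real place} of $k(K)$ is an embedding into $\mathbb R$. A \emph{Conway sphere} is a sphere which $K$ crosses transversely at four points, and we call it \emph{essential} if its intersection with $M$ is incompressible.

A real place turns $\rho_0$ into a faithful $SL_2(\mathbb R)$ representation. Culler and Dunfield \cite{CD} used this to prove that, when $k(K)$ has a real place, all sufficiently high cyclic branched covers of $K$ and a half-infinite interval of its Dehn fillings have left-orderable fundamental group. They observed that about $95.5\%$ of the $61{,}911$ cusped manifolds with at most nine tetrahedra have a real place, and made the following prediction.

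\begin{conjecture}[Culler--Dunfield {\cite[Section 1.2]{CD}}]\label{conj:CD}
For any reasonable model of a random hyperbolic $3$-manifold, the trace field has a real embedding with probability one.
\end{conjecture}

In this paper we disprove Conjecture \ref{conj:CD} in the model given by the tables of alternating knots: one chooses uniformly among the prime alternating knots of crossing number $N$, and lets $N\to\infty$. For each $N$, all but at most one of these knots, up to mirror image, are hyperbolic \cite{Menasco}.

Our use of Conway spheres follows the work of Wang \cite{Wang} on real ideal points. Wang cuts a knot group into tangle groups, factors the equation which matches their characters, decides which factor is the relevant one, and then applies a sign test for real parabolic matrices. There the outcome is the existence of real characters. Our proof has similar steps, but concerns a tangle for which the signs come out the other way, so that real characters are excluded. The obstruction is local, and so it affects almost every alternating knot.

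For odd $n\geq3$, let $T_n$ be the tangle formed by a vertical column of $n$ half-twists. The \emph{folding tangle} $F_n$ is obtained by placing $T_n$ beside its reflection in a vertical plane and joining the facing ends. In Conway's notation, $F_n=\frac1n+(-\frac1n)$. Each of its two strands joins the left side to the right side. A knot $K$ \emph{contains} $F_n$ if $(B,B\cap K)$ is homeomorphic to $F_n$ for some ball $B$. This copy is \emph{coherent} if an orientation of $K$ runs through both strands from left to right.

Our first result is the local obstruction. It operates at the finite places as well as the real one.

\begin{mainthm}\label{thm:A}
Let $K$ be a hyperbolic knot containing a coherent copy of $F_n$ bounded by an essential Conway sphere.
\begin{enumerate}
\item The field $k(K)$ has no real place.
\item If $q$ is a prime power and $n\equiv1 \pmod{q^4(q^2-1)(q^2-q)}$, then $k(K)$ has no prime ideal of norm $q$.
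\item If $n=3$, no faithful representation $\pi_1(M)\to PSL_2(\mathbb R)$ sends the meridian $\mu$ to an elliptic or parabolic element. Moreover, each Galois conjugate of a canonical curve of $K$ contains only finitely many characters of $SL_2(\mathbb R)$ representations with $|\tr\mu|\leq2$.
\item If $n=3$, the $6$-fold cyclic branched cover of $K$ is hyperbolic, and its invariant trace field contains $\sqrt{-3}$.
\end{enumerate}
\end{mainthm}

Our second result says that such tangles are almost always present. The terms \emph{shadow} and \emph{prime} are defined in Section \ref{sec:patterns}.

\begin{mainthm}\label{thm:B}
Let $R$ be a prime tangle shadow which consists of two oriented strands, each joining opposite corners. There is a $c>0$ such that, for all large $N$, all but a proportion $e^{-cN}$ of the prime alternating knots of crossing number $N$ have an oriented alternating diagram whose shadow contains two disjoint copies of $R$.
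\end{mainthm}

Our third result combines the first two.

\begin{mainthm}\label{thm:C}
For every $Q$ there is a $c>0$ such that the following holds for all large $N$. Outside a proportion $e^{-cN}$, every prime alternating knot $K$ of crossing number $N$ is hyperbolic, and:
\begin{enumerate}
\item $k(K)$ has no real place;
\item $k(K)$ has no prime ideal of norm at most $Q$;
\item $K$ satisfies the conclusions of Theorem \ref{thm:A}(3) and (4).
\end{enumerate}
In particular, Conjecture \ref{conj:CD} fails for uniformly random prime alternating knots and for their $6$-fold cyclic branched covers. In both models, the probability of a real embedding tends to zero exponentially fast.
\end{mainthm}

Thus the orderability criterion of \cite{CD} by real places applies to exponentially few alternating knots. Our constant $c$ is very small, so one should not expect to see this in existing tables. We do not decide Conjecture \ref{conj:CD} in other models; see Section \ref{sec:future}.

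Trace fields without real places were known in special families. Examples are the once-punctured torus bundles, by Calegari \cite{Calegari}, and the twist knots with even crossing number, by Hoste--Shanahan \cite{HS}. Long and Reid \cite{LR} constructed one-cusped manifolds whose canonical curves have no real characters; see also \cite{CRS}. These families have few generators or come from special constructions. To our knowledge, the behavior of real places had not been determined in any standard model of random knots.

Several of our ingredients have precedents. Folding homomorphisms appear in the work of Ohtsuki--Riley--Sakuma \cite{ORS}, and diagonal factors of character varieties in that of Macasieb--Petersen--van Luijk \cite{MPvL}. The fact that $F_n$ does not embed in the unknot is due to Krebes \cite{Krebes}. Pattern theorems go back to Kesten \cite{Kesten}. Alternating links were counted modulo flypes by Sundberg--Thistlethwaite \cite{ST}, and Chapman \cite{Chapman} proved a pattern theorem for alternating knots. Theorem \ref{thm:B} is an oriented variant of Chapman's result, which we prove in the form we need. The new contributions are Theorems \ref{thm:A} and \ref{thm:C}.

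\subsection{Outline of the paper}

Section \ref{sec:traces} collects facts on traces, including the sign test. Section \ref{sec:folding} derives the matching equation for $F_n$, selects the branch containing the holonomy, and proves Theorem \ref{thm:A}. Section \ref{sec:patterns} proves Theorem \ref{thm:B}, and Section \ref{sec:random} deduces Theorem \ref{thm:C}. Section \ref{sec:future} lists some remaining questions.

\section{Trace fields and real characters}\label{sec:traces}

\subsection{Characters and fields}

We use the following standard facts; see \cite{Goldman}. Let $A,B\in SL_2(\mathbb C)$, and put $x=\tr A$, $y=\tr B$, $z=\tr AB$. The trace of any fixed word in $A$ and $B$ is an integer polynomial in $x,y,z$. In particular,
\begin{equation}\label{eq:comm}
\tr[A,B]=x^2+y^2+z^2-xyz-2 .
\end{equation}
The pair $(A,B)$ is reducible exactly when $\tr[A,B]=2$. Two irreducible pairs with the same $(x,y,z)$ are conjugate.

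Since $H^2(M;\mathbb Z/2)=0$, every representation of a knot group into $PSL_2(\mathbb C)$ or $PSL_2(\mathbb R)$ lifts to the corresponding special linear group. The two lifts differ by a sign on the meridian. We choose $\rho_0$ with $\tr\rho_0(\mu)=2$. A \emph{canonical curve} is a component of the $SL_2(\mathbb C)$ character variety containing the character of a lift of the holonomy. By a theorem of Thurston it has dimension one.

The \emph{invariant trace field} of a lattice $\Gamma\subset PSL_2(\mathbb C)$ is generated by the traces of the subgroup $\Gamma^{(2)}=\langle\gamma^2:\gamma\in\Gamma\rangle$, which contains $[\Gamma,\Gamma]$. It is a subfield of the trace field and a commensurability invariant. For knots in $S^3$ the two fields agree. See \cite[Chapters 3 and 4]{MR}.

\subsection{The sign test}

Real parabolic or elliptic matrices of a given trace form two conjugacy classes in $SL_2(\mathbb R)$. This distinction underlies the sign conditions of \cite{Wang}. We need it in the following form.

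\begin{lemma}\label{lem:sign}
Let $P,G\in SL_2(\mathbb C)$.
\begin{enumerate}
\item If $\tr P=2$, then $\tr[P,G]=2+(\tr PG-\tr G)^2$.
\item If $P$ and $G$ are real and $|\tr P|\leq2$, then $\tr[P,G]\geq2$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (1) is \eqref{eq:comm} with $x=2$. Applied to $\pm P$, it gives (2) when $|\tr P|=2$. Otherwise conjugate $P$ to a rotation by an angle $\theta$. Multiplying out gives $\tr[P,G]=2+\sin^2\theta\,(\|G\|^2-2)$, where $\|G\|^2$ is the sum of the squares of the entries. Finally $\|G\|^2\geq2\det G=2$.
\end{proof}

\section{Folding tangles}\label{sec:folding}

This section proves Theorem \ref{thm:A}, in three steps.
\begin{enumerate}
\item Cutting $F_n$ along its plane of symmetry gives an equation $G(z_1)=G(z_2)$ between traces on the two halves.
\item The holonomy does not lie on the \emph{folded branch} $z_1=z_2$.
\item The sign test converts the equation into $f_n(t_1)=f_n(t_2)$ with $t_1\neq t_2$ in $k(K)$, for a polynomial $f_n$ which is injective on the relevant local fields.
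\end{enumerate}

\subsection{Conventions and the matching equation}

Write $n=2j+1$. Place the basepoint at the front of the ball, on the plane of symmetry. To name Wirtinger generators, temporarily direct both strands of $T_n$ downward. The group of $T_n$ is free on the upper left and upper right meridians $a$ and $b$. We choose the handedness so that one crossing changes $(a,b)$ to $(aba^{-1},a)$. Two crossings then conjugate both generators by $ab$. Hence the lower right meridian $a'$ and the lower left meridian $b'$ satisfy
\begin{equation}\label{eq:twist}
a'=(ab)^j\,a\,(ab)^{-j},\qquad b'a'=ab .
\end{equation}

The plane of symmetry meets the exterior of $F_n$ in a twice-punctured disc, whose group is generated by $b$ and $a'$. The reflection fixes this disc. Write $a_1,b'_1$ for $a,b'$, and $a_2,b'_2$ for their reflections. Then
\begin{equation}\label{eq:relation}
(a_1b)^j a_1(a_1b)^{-j}=a'=(a_2b)^j a_2(a_2b)^{-j} .
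\end{equation}
The elements $a_1,b_1',a_2,b_2'$ are standard loops around the four punctures of the Conway sphere.

Now suppose that $F_n$ lies in a knot $K$, and let $\rho:\pi_1(M)\to SL_2(\mathbb C)$ be a representation. All meridians have a common trace $y$. Put
\[
z_i=\tr\rho(a_ib),\qquad i=1,2 .
\]
The trace of $(ab)^ja(ab)^{-j}b$ is a polynomial $G_{n,y}(z)$ in $z=\tr ab$. So \eqref{eq:relation} gives the \emph{matching equation}
\begin{equation}\label{eq:matching}
G_{n,y}(z_1)=G_{n,y}(z_2) .
\end{equation}

If the copy of $F_n$ is coherent, then $K$ runs down one strand of $T_n$ and up the other. Thus $b^{-1}$ is conjugate in $\pi_1(M)$ to $a_1$, and also to $a_2$ by \eqref{eq:relation}. So there are $g_1,g_2\in\pi_1(M)$ with
\begin{equation}\label{eq:coherent}
a_ib=[a_i,g_i],\qquad i=1,2 .
\end{equation}
This is our only use of coherence.

Define the Fibonacci polynomials by $\Phi_0=0$, $\Phi_1=1$, $\Phi_{i+1}=t\Phi_i+\Phi_{i-1}$. Then
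\[
A(t)^i=\begin{pmatrix}\Phi_{i+1}&\Phi_i\\ \Phi_i&\Phi_{i-1}\end{pmatrix},\qquad\text{where } A(t)=\begin{pmatrix}t&1\\1&0\end{pmatrix}.
\]
Put $f_n(t)=t\,\Phi_n(t)$. For odd $n$, this is a monic odd polynomial of degree $n$ with nonnegative integer coefficients.

\begin{lemma}\label{lem:G}
We have
\[
G_{n,2}(2+t^2)=2+f_n(t)^2,\qquad G_{3,y}(z)=z^3-y^2z^2+(2y^2-3)z .
\]
\end{lemma}

\begin{proof}
For the first identity, we may evaluate on $a=\left(\begin{smallmatrix}1&t\\0&1\end{smallmatrix}\right)$ and $b=\left(\begin{smallmatrix}1&0\\t&1\end{smallmatrix}\right)$. Here $ab=A(t)^2$ has trace $2+t^2$. The matrix $(ab)^j=A(t)^{n-1}$ has determinant $1$ and upper left entry $\Phi_n$. Therefore $a'$ has upper right entry $t\Phi_n^2$, and $\tr a'b=2+t^2\Phi_n^2$.

For the second identity, put $c=ab$, so that $a'b=cac^{-1}a^{-1}c$. Since $c^2=zc-I$,
\[
\tr a'b=\tr(c^2ac^{-1}a^{-1})=z\tr[c,a]-z .
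\]
Now use $\tr[c,a]=\tr[a,b]$ and \eqref{eq:comm}.
\end{proof}

\subsection{Selecting the branch}

We call $\rho$ \emph{unfolded} if $z_1\neq z_2$.

\begin{lemma}\label{lem:unfolded}
Suppose that $\rho(a_1)\neq\rho(a_2)$ and that the pair $(\rho(a_1),\rho(b_1'))$ is irreducible. Then $\rho$ is unfolded. In particular, if the Conway sphere is essential, every faithful representation of $\pi_1(M)$ is unfolded.
\end{lemma}

\begin{proof}
By \eqref{eq:twist}, $b_1'^{-1}a_1=a'b^{-1}$. So the pairs $(b_1'^{-1},a_1)$ and $(a',b^{-1})$ have the same three traces under $\rho$. Hence $(\rho(a'),\rho(b))$ is irreducible. Since $a'\in\langle a_i,b\rangle$, both pairs $(\rho(a_i),\rho(b))$ are irreducible too.

If $z_1=z_2$, some $H\in SL_2(\mathbb C)$ conjugates $(\rho(a_1),\rho(b))$ to $(\rho(a_2),\rho(b))$. By \eqref{eq:relation}, $H$ commutes with both $\rho(b)$ and $\rho(a')$. So $H=\pm I$ and $\rho(a_1)=\rho(a_2)$, a contradiction.

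If the Conway sphere is essential, its group injects into $\pi_1(M)$. Then $a_1\neq a_2$, and $\langle a_1,b_1'\rangle$ is free of rank two. Reducible subgroups of $SL_2(\mathbb C)$ are solvable, so a faithful $\rho$ satisfies both hypotheses.
\end{proof}

The next lemma makes essentiality visible in a diagram.

\begin{lemma}\label{lem:two}
If a prime knot $K$ contains two disjoint folding tangles, then the boundary of each is an essential Conway sphere.
\end{lemma}

\begin{proof}
We first recall why the unknot does not contain $F_n$ \cite{Krebes}. Give the upper ends of $T_n$ the Fox colors $(0,1)$ modulo $n$. Its lower ends then have colors $(-n,1-n)=(0,1)$. By reflection, we get a nonconstant coloring of $F_n$ in which all four ends have color $0$. This extends by $0$ to any knot containing $F_n$, whereas the unknot has only constant colorings.

Let $S$ bound one of the two folding tangles, so that each side of $S$ contains a folding tangle. Suppose that a side $B$ contains a compressing disc. Its boundary is not a meridian, since meridians are nonzero in $H_1(M)$. So the disc cuts $B$ into two balls, each meeting $K$ in one arc.

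If both arcs are unknotted, then $(B,B\cap K)$ is a trivial tangle. If one is knotted, then, since $K$ is prime, the complement of its ball meets $K$ in an unknotted arc; and this complement contains the other side of $S$. In either case a folding tangle embeds in the unknot, which is impossible.
\end{proof}

\subsection{Injectivity over local fields}

\begin{lemma}\label{lem:local}
The polynomial $f_n$ is injective on $\mathbb R$ for every odd $n$. If
\[
n\equiv1\pmod{q^4(q^2-1)(q^2-q)},
\]
then it is also injective on every finite extension $L$ of $\mathbb Q_p$ with residue field $\mathbb F_q$.
\end{lemma}

\begin{proof}
A nonzero odd polynomial with nonnegative coefficients is strictly increasing on $\mathbb R$.

The modulus in the second statement is the order of $GL_2(\mathbb F_q[\epsilon])$, where $\epsilon^2=0$. For $\tau\in\mathbb F_q$, the matrix $A(\tau+\epsilon)$ has determinant $-1$, so it belongs to this group. Hence $A(\tau+\epsilon)^n=A(\tau+\epsilon)$, and $\Phi_n(\tau+\epsilon)=1$. Thus $f_n(\tau+\epsilon)=\tau+\epsilon$, which means that
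\begin{equation}\label{eq:modp}
f_n(\tau)=\tau,\qquad f_n'(\tau)=1\qquad\text{for all }\tau\in\mathbb F_q .
\end{equation}

Suppose that $t_1\neq t_2$ in $L$ and $f_n(t_1)=f_n(t_2)$. Then the integer polynomial
\[
\Delta(X,Y)=\frac{f_n(X)-f_n(Y)}{X-Y}
\]
vanishes at $(t_1,t_2)$. We have $|f_n(t)|\leq1$ when $|t|\leq1$, and $|f_n(t)|=|t|^n$ otherwise. So there are two cases.

If $|t_1|,|t_2|\leq1$, then \eqref{eq:modp} shows that $t_1$ and $t_2$ have the same residue $\tau$. So $\Delta(t_1,t_2)$ reduces to $f_n'(\tau)=1$, a contradiction.

If $|t_1|=|t_2|>1$, let $u\in\mathbb F_q^\times$ be the residue of $t_1/t_2$. Then $t_2^{1-n}\Delta(t_1,t_2)$ reduces to $1+u+\dots+u^{n-1}$. This sum equals $1$ if $u=1$, because $n\equiv1\pmod p$. It also equals $1$ if $u\neq1$, because $n\equiv1\pmod{q-1}$ gives $u^n=u$. This is again a contradiction.
\end{proof}

\subsection{Proof of Theorem \ref{thm:A}}

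\begin{proof}
\emph{Step 1: the places of $k(K)$.} Take $\rho=\rho_0$, so that $y=2$. With $g_i$ as in \eqref{eq:coherent}, put
\[
t_i=\tr\rho_0(a_ig_i)-\tr\rho_0(g_i)\in k(K).
\]
Lemma \ref{lem:sign}(1) gives $z_i=2+t_i^2$. By \eqref{eq:matching} and Lemma \ref{lem:G}, $f_n(t_1)=\pm f_n(t_2)$. Since $f_n$ is odd, we may change the sign of $t_2$ to arrange that $f_n(t_1)=f_n(t_2)$. Lemma \ref{lem:unfolded} gives $z_1\neq z_2$, and hence $t_1\neq t_2$.

So $f_n$ is not injective on $k(K)$, nor on any completion of $k(K)$. Parts (1) and (2) now follow from Lemma \ref{lem:local}.

\medskip

\emph{Step 2: elliptic and parabolic meridians.} Let $n=3$, and let $\rho$ be an $SL_2(\mathbb R)$ representation with $|y|\leq2$. By \eqref{eq:coherent} and Lemma \ref{lem:sign}(2), we have $z_1,z_2\geq2$. For $z\geq 2$,
\[
G_{3,y}'(z)=(z-1)(3z+3-2y^2)>0 .
\]
So \eqref{eq:matching} forces $z_1=z_2$. A lift of a faithful $PSL_2(\mathbb R)$ representation is faithful, so Lemma \ref{lem:unfolded} gives the first assertion of (3).

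For the second, $z_1-z_2$ is a regular function on the character variety, defined over $\mathbb Q$. It is nonzero at every lift of the holonomy. It therefore has finitely many zeros on a canonical curve, and on each Galois conjugate of that curve.

\medskip

\emph{Step 3: the $6$-fold cover.} Let $\mathcal O$ be the orbifold with underlying space $S^3$ and cone order $6$ along $K$. Since $K$ is hyperbolic, the orbifold theorem \cite{BP} shows that $\mathcal O$ is hyperbolic. So is the $6$-fold cyclic branched cover, which covers $\mathcal O$.

The Conway sphere becomes a suborbifold $S=S^2(6,6,6,6)$, and we claim that it is incompressible. A compressing disc would meet $K$ at most once, and its boundary would have two cone points of $S$ on each side. Together with half of $S$ it would form a sphere, which meets $K$ an even number of times. So the disc would miss $K$, contradicting essentiality.

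By the loop theorem for good orbifolds \cite[Chapter 3]{BMP}, $\pi_1(S)$ injects into $\pi_1(\mathcal O)$. In $\pi_1(S)$ we have $a_1\neq a_2$, and $\langle a_1,b_1'\rangle\cong\mathbb Z/6*\mathbb Z/6$ is not solvable.

Let $\rho:\pi_1(M)\to SL_2(\mathbb C)$ be a lift of the holonomy of $\mathcal O$. It is unfolded by Lemma \ref{lem:unfolded}, and $y^2=3$. Lemma \ref{lem:G} gives $G_{3,y}(z)=(z-1)^3+1$. Hence $(z_1-1)^3=(z_2-1)^3$ with $z_1\neq z_2$, so $(z_1-1)/(z_2-1)$ is a primitive cube root of unity. By \eqref{eq:coherent}, each $z_i$ is the trace of a commutator. So both lie in the invariant trace field of $\mathcal O$, which is also that of the cover. This proves (4).
\end{proof}

\begin{remark}
For $n=3$ we have $f_3(t)=t^3+t$, and Step 1 produces a solution in $k(K)$ of
\[
t_1^2+t_1t_2+t_2^2=-1 .
\]
By Lemma \ref{lem:two}, this applies for instance to every hyperbolic pretzel knot $P(3,-3,3,-3,2l+1)$.
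\end{remark}

\section{Patterns in alternating knots}\label{sec:patterns}

We prove Theorem \ref{thm:B} by substituting a fixed block at a small proportion of the crossings of a diagram. The main issue is that different substitutions can be related by flypes. We proceed in three steps.
\begin{enumerate}
\item Bound the symmetries of a diagram which are generated by flypes.
\item Show that the number of prime alternating knots has an exponential growth rate.
\item Show that the knots avoiding the block grow at a smaller rate.
\end{enumerate}

\subsection{Shadows and flypes}

A \emph{shadow} is a connected $4$-valent graph in $S^2$. Its vertices are called \emph{crossings}. It is a \emph{knot shadow} if going straight through each crossing traces out a single closed curve. It is \emph{prime} if it has at least three crossings and cannot be disconnected by cutting two edges.

A \emph{Conway circle} meets the shadow transversely in four points of edges and has crossings on both sides. The part of the shadow in either complementary disc is a \emph{tangle shadow}. We call a tangle shadow \emph{prime} if collapsing the opposite disc to a crossing gives a prime shadow. Substituting a prime tangle shadow for a crossing of a prime shadow gives a prime shadow.

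A \emph{flype} moves a crossing from one side of an adjacent tangle shadow to the other side, and reflects that tangle shadow. An \emph{equivalence} is a finite sequence of flypes and homeomorphisms of $S^2$. It induces a bijection on crossings.

A shadow determines an alternating diagram up to mirror image. By the theorems of Menasco \cite{Menasco} and Menasco--Thistlethwaite \cite{MT}, together with the minimality of reduced alternating diagrams, the prime alternating knots of crossing number $N$, up to mirror image, correspond bijectively to the equivalence classes of prime knot shadows with $N$ crossings. Let $\alpha_N$ be the number of these classes. Distinguishing mirror images changes proportions by at most a factor of two, which does not affect our statements.

We use the classical decomposition of Conway and Bonahon--Siebenmann. See \cite{QW} for the decomposition and the position of flypes, and also \cite{ST}. Call a prime shadow a \emph{polyhedron} if it has at least six crossings and every Conway circle has just one crossing on one of its sides. Call it a \emph{necklace} if it is the standard shadow of a $(2,l)$ torus link with $l\geq3$. We apply the same words to a region bounded by Conway circles, after collapsing each complementary disc to a crossing.

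\begin{prop}\label{prop:conway}
A prime shadow $D$ has a family $\mathcal C(D)$ of disjoint Conway circles, unique up to isotopy, with the following properties.
\begin{enumerate}
\item It includes a small circle around each crossing.
\item Apart from the resulting small discs, every complementary region is a polyhedron or a necklace.
\item The union of two adjacent necklaces is never a necklace.
\end{enumerate}
Up to a homeomorphism of $S^2$, every flype slides a small disc along a necklace which it borders, reflecting the discs that it passes. It carries $\mathcal C(D)$ to the corresponding family of the new shadow.
\end{prop}

The circles are the edges of a tree with $N$ leaves and no vertex of degree two. So there are fewer than $2N$ of them.

\begin{definition}
A circle of $\mathcal C(D)$ is \emph{stationary} unless it is a small circle bordering a necklace. Two crossings belong to the same \emph{cell} if no stationary circle separates them.
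\end{definition}

Thus a cell is either one crossing bordering a polyhedron, or the set of all crossings bordering one necklace. Equivalences carry stationary circles to stationary circles and cells to cells.

Proposition \ref{prop:conway} also shows that equivalences are compatible with collapsing discs bounded by stationary circles. A flype in a necklace inside such a disc has no effect on the collapsed shadow. A flype in a necklace outside the disc descends to a flype of the collapsed shadow.

\begin{lemma}\label{lem:sym}
Let $D$ be a prime knot shadow with $N$ crossings. The equivalences from $D$ to itself induce at most $16N$ permutations of its cells.
\end{lemma}

\begin{proof}
If there is no stationary circle, there is only one cell. Otherwise the closed curve $D$ meets the stationary circles in a set $P$ of at most $8N$ points, which is cyclically ordered along the curve.

A flype removes one crossing from a necklace and reinserts it elsewhere. The reflection of the intervening discs leaves all connections between points of $P$ unchanged. So an equivalence from $D$ to itself acts on $P$ by one of at most $16N$ dihedral symmetries.

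An equivalence acting trivially on $P$ preserves each arc between consecutive points of $P$. It therefore preserves each stationary circle and each of its sides, and hence each cell.
\end{proof}

\subsection{Growth rates}

Let $O$ be the standard shadow of the Borromean rings. It is a polyhedron with six crossings. Number its three closed curves $1,2,3$. Any two of them cross twice.

We use two classical counts. There are at most $2\cdot12^N$ shadows with $N$ crossings \cite{Tutte}. The number of two-bridge knots of crossing number $N$ is at least a constant multiple of $2^N$ \cite{ES}.

\begin{lemma}\label{lem:growth}
The limit $\lambda=\lim_{N\to\infty}\alpha_N^{1/N}$ exists, and $2\leq\lambda\leq12$.
\end{lemma}

\begin{proof}
Let $D_1,D_2$ be prime knot shadows with $N_1,N_2$ crossings. Delete a small disc around one crossing of each. The resulting prime tangle shadows have no closed curves, and their strands join adjacent corners.

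Substitute them in $O$, the first at a crossing of curves $1$ and $2$, and the second at a crossing of curves $2$ and $3$. Each substitution merges two curves. So we obtain a prime knot shadow $D$ with $N=N_1+N_2+2$ crossings.

By the uniqueness in Proposition \ref{prop:conway}, the two substitution circles belong to $\mathcal C(D)$. They border a polyhedron, so they are stationary. Each $D_i$ is recovered by collapsing a disc bounded by one of them. There are fewer than $4N$ discs bounded by stationary circles, so the class of $D$ arises from at most $(4N)^2$ pairs of classes. Therefore
\[
\alpha_{N_1}\alpha_{N_2}\leq16N^2\alpha_N .
\]

Put $h(m)=-\log\alpha_{m-2}$ for $m\geq5$. Then
\[
h(m+m')\leq h(m)+h(m')+\varphi(m+m'),\qquad \varphi(m)=2\log(4m).
\]
A theorem of de Bruijn and Erd\H{o}s \cite{dBE} states that $h(m)/m$ has a limit if this inequality holds whenever $m/2\leq m'\leq2m$, for some increasing $\varphi$ with $\sum\varphi(m)/m^2<\infty$. The missing small values of $m$ are dealt with by defining $h$ arbitrarily there and adding a constant to $\varphi$. The bounds on $\lambda$ follow from the two classical counts.
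\end{proof}

\begin{lemma}\label{lem:few}
There is a $\delta>0$ such that, for large $N$, at most $(3/2)^N$ classes of prime knot shadows with $N$ crossings have fewer than $\delta N$ cells.
\end{lemma}

\begin{proof}
Suppose there are $s$ cells. Use flypes to gather each cell into a single row of half-twists, and collapse each row to a crossing. The original class is determined by the resulting shadow with $s$ crossings, a direction of twisting at each crossing, and the lengths of the rows. The number of classes in question is thus at most
\[
\sum_{s<\delta N}2\cdot12^s\,2^s\binom Ns .
\]
For $\delta$ small and $N$ large, this is at most $(3/2)^N$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:B}}

\begin{proof}
\emph{Step 1: the block.} Delete from $O$ a small disc around a crossing of curves $1$ and $2$. This leaves two strands joining opposite corners, and the closed curve $3$. Replace one crossing of curves $1$ and $3$ by a clasp of two crossings, which merges curve $3$ into strand $1$. Orient the two strands.

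At an oriented crossing the two incoming ends are adjacent, and the same is true of $R$. So we can replace two of the other four crossings by copies of $R$, respecting orientations. Call the resulting oriented prime tangle shadow $W$, and let $w$ be its number of crossings. Its strands join opposite corners, it has no closed curves, and its outermost region is a polyhedron.

Assume from now on that $N>w+1$. An \emph{occurrence} in a prime knot shadow $D$ is a disc bounded by a circle of $\mathcal C(D)$ with the following property: for one of the two orientations of $D$, its contents are obtained from $W$ by homeomorphisms and by flypes inside the disc. Equivalences carry occurrences to occurrences. If $D$ has an occurrence, then a shadow equivalent to $D$ contains two disjoint oriented copies of $R$.

By Lemmas \ref{lem:growth} and \ref{lem:few}, it therefore suffices to bound the number $\beta_N$ of classes with $N$ crossings, at least $\delta N$ cells, and no occurrence.

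\medskip

\emph{Step 2: substitution.} Fix an oriented representative $D$ of each such class. Given a set $\Sigma$ of $j\geq1$ cells of $D$, choose a crossing in each and replace it by $W$, respecting orientations. The result $D_\Sigma$ is a prime knot shadow with $N+(w-1)j$ crossings. Since the outermost region of $W$ is a polyhedron, $\mathcal C(D_\Sigma)$ consists of $\mathcal C(D)$ and the circles inside the inserted blocks. The boundaries of the blocks are stationary.

We claim that the inserted blocks are the only occurrences in $D_\Sigma$. An occurrence disjoint from all the blocks would be an occurrence in $D$. Suppose instead that an occurrence $E$ meets a block $B$. Their boundaries both belong to $\mathcal C(D_\Sigma)$, so $E\subset B$, or $B\subset E$, or $E\cup B=S^2$. In the first two cases $E=B$, since both contain $w$ crossings. In the third case $E$ contains at least $N-1>w$ crossings, which is impossible.

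\medskip

\emph{Step 3: counting.} Suppose that $D_\Sigma$ is equivalent to $D'_{\Sigma'}$. By Step 2, the equivalence carries blocks to blocks. Collapsing them gives an equivalence from $D$ to $D'$ which carries $\Sigma$ to $\Sigma'$. Hence $D=D'$, and by Lemma \ref{lem:sym} there are at most $16N$ possibilities for $\Sigma'$. Therefore
\[
\beta_N\binom{\lceil\delta N\rceil}{j}\leq16N\,\alpha_{N+(w-1)j} .
\]

Take $\varepsilon=\delta/(2\lambda^{w-1})$ and $j=\lfloor\varepsilon N\rfloor$. The binomial coefficient is at least $(\delta/\varepsilon)^j=2^j\lambda^{(w-1)j}$. By Lemma \ref{lem:growth}, the right side is $\lambda^{N+(w-1)j}e^{o(N)}$. It follows that
\[
\beta_N\leq2^{-\varepsilon N}\lambda^Ne^{o(N)} .
\]
The number of classes with no occurrence is at most $\beta_N+(3/2)^N$, while $\alpha_N=\lambda^Ne^{o(N)}$ with $\lambda\geq2$. So their proportion is exponentially small.
\end{proof}

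\section{Random alternating knots}\label{sec:random}

It remains to draw the folding tangles in alternating form. The rational tangle $\frac{n-1}{n}$ has an alternating diagram with $n$ crossings: a horizontal row of $n-1$ half-twists stacked on a single crossing. Let $R_n$ be the shadow of the alternating tangle
\[
\frac1n+\frac{n-1}{n},
\]
with both strands oriented from left to right. For odd $n\geq 3$, this is a prime tangle shadow with $2n$ crossings and no closed curves, and its strands join opposite corners.

Since $\frac{n-1}{n}=-\frac1n+1$, this tangle is isotopic to $F_n$ followed by one horizontal crossing. Hence each oriented copy of $R_n$ in an alternating diagram yields a coherent copy of $F_n$ in the knot.

\begin{proof}[Proof of Theorem \ref{thm:C}]
Choose an odd $n\geq3$ which is congruent to $1$ modulo $q^4(q^2-1)(q^2-q)$ for every prime power $q\leq Q$. Apply Theorem \ref{thm:B} to $R_n$, and again to $R_3$. Discard also the $(2,N)$ torus knots. Altogether we have discarded an exponentially small proportion of the prime alternating knots of crossing number $N$.

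Each remaining knot $K$ is hyperbolic \cite{Menasco}. It contains two disjoint coherent copies of $F_n$, and it also contains two disjoint coherent copies of $F_3$. By Lemma \ref{lem:two}, all of these are bounded by essential Conway spheres. Theorem \ref{thm:A} applied to $F_n$ gives (1) and (2), and applied to $F_3$ it gives (3).

Finally, a field containing $\sqrt{-3}$ has no real place. This gives the assertion about $6$-fold branched covers.
\end{proof}

\section{Future directions}\label{sec:future}

\subsection{Other random models}

Theorem \ref{thm:A} does not require the knot to be alternating. So Conjecture \ref{conj:CD} fails in any model of hyperbolic knots in which two disjoint coherent folding tangles appear with probability bounded away from zero. We do not know whether this happens when one chooses uniformly among all hyperbolic knots of crossing number $N$.

Our argument depends on an essential Conway sphere, and it says nothing about the random Heegaard splittings of Dunfield--Thurston \cite{DT}. Conjecture \ref{conj:CD} may well be true in that model.

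\subsection{Dehn fillings}

Lemma \ref{lem:sign}(2) fails for hyperbolic elements. So Theorem \ref{thm:A} does not exclude real arcs with $|\tr\mu|>2$, such as those constructed in \cite{Wang}, and it does not exclude $SU(2)$ arcs. Galois conjugates of the holonomy of a Dehn filling can be of either type. It would be interesting to determine whether a random Dehn filling of a random alternating knot has a real place.

\begin{thebibliography}{99}

\bibitem{BMP} M.~Boileau, S.~Maillot and J.~Porti, \emph{Three-dimensional orbifolds and their geometric structures}, Panoramas et Synth\`eses 15, Soc. Math. France, 2003.

\bibitem{BP} M.~Boileau and J.~Porti, \emph{Geometrization of 3-orbifolds of cyclic type}, Ast\'erisque 272, 2001.

\bibitem{dBE} N.~G. de Bruijn and P.~Erd\H{o}s, Some linear and some quadratic recursion formulas II, \emph{Indag. Math.} 14 (1952), 152--163.

\bibitem{Calegari} D.~Calegari, Real places and torus bundles, \emph{Geom. Dedicata} 118 (2006), 209--227.

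\bibitem{Chapman} H.~Chapman, On the structure and scarcity of alternating knots, preprint, 2018.

\bibitem{CRS} T.~Chinburg, A.~W. Reid and M.~Stover, Azumaya algebras and canonical components, arXiv:1706.00952.

\bibitem{CD} M.~Culler and N.~M. Dunfield, Orderability and Dehn filling, \emph{Geom. Topol.} 22 (2018), 1405--1457.

\bibitem{DT} N.~M. Dunfield and W.~P. Thurston, Finite covers of random 3-manifolds, \emph{Invent. Math.} 166 (2006), 457--521.

\bibitem{ES} C.~Ernst and D.~W. Sumners, The growth of the number of prime knots, \emph{Math. Proc. Cambridge Philos. Soc.} 102 (1987), 303--315.

\bibitem{Goldman} W.~M. Goldman, Trace coordinates on Fricke spaces of some simple hyperbolic surfaces, in \emph{Handbook of Teichm\"uller theory II}, Eur. Math. Soc., 2009, 611--684.

\bibitem{HS} J.~Hoste and P.~D. Shanahan, Trace fields of twist knots, \emph{J. Knot Theory Ramifications} 10 (2001), 625--639.

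\bibitem{Kesten} H.~Kesten, On the number of self-avoiding walks, \emph{J. Math. Phys.} 4 (1963), 960--969.

\bibitem{Krebes} D.~A. Krebes, An obstruction to embedding 4-tangles in links, \emph{J. Knot Theory Ramifications} 8 (1999), 321--352.

\bibitem{LR} D.~D. Long and A.~W. Reid, Fields of definition of canonical curves, \emph{Contemp. Math.} 541 (2011), 247--257.

\bibitem{MPvL} M.~L. Macasieb, K.~L. Petersen and R.~M. van Luijk, On character varieties of two-bridge knot groups, \emph{Proc. London Math. Soc.} 103 (2011), 473--507.

\bibitem{MR} C.~Maclachlan and A.~W. Reid, \emph{The arithmetic of hyperbolic 3-manifolds}, Graduate Texts in Mathematics 219, Springer, 2003.

\bibitem{Menasco} W.~Menasco, Closed incompressible surfaces in alternating knot and link complements, \emph{Topology} 23 (1984), 37--44.

\bibitem{MT} W.~Menasco and M.~Thistlethwaite, The classification of alternating links, \emph{Ann. of Math.} 138 (1993), 113--171.

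\bibitem{ORS} T.~Ohtsuki, R.~Riley and M.~Sakuma, Epimorphisms between 2-bridge link groups, \emph{Geom. Topol. Monogr.} 14 (2008), 417--450.

\bibitem{QW} C.~V. Quach Hongler and C.~Weber, Link projections and flypes, \emph{Acta Math. Vietnam.} 33 (2008), 433--457.

\bibitem{ST} C.~Sundberg and M.~Thistlethwaite, The rate of growth of the number of prime alternating links and tangles, \emph{Pacific J. Math.} 182 (1998), 329--358.

\bibitem{Tutte} W.~T. Tutte, A census of planar maps, \emph{Canad. J. Math.} 15 (1963), 249--271.

\bibitem{Wang} Y.~Wang, Real ideal points, Conway spheres, and left-orderable Dehn fillings, arXiv:2608.26564.

\end{thebibliography}

\end{document}
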